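\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\reu}{\R^{1+n}_+}
\newcommand{\ree}{\R^{1+n}}
\newcommand{\bx}{\mathbf x}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mN}{\mathcal N}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\newcommand{\mV}{\mathcal V}
\newcommand{\tN}{\widetilde N_*}
\newcommand{\wh}{\widehat}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
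\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[The exact range of extrapolation]{The exact range of extrapolation of solvability for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the Regularity or the Neumann problem for an elliptic system with $t$-independent coefficients on $\reu$ is solvable in some $L^r$. We determine exactly the $p<r$ for which it is solvable in $L^p$ or $H^p$, by a condition on the adjoint system at the boundary. No interior regularity is assumed. The range always extends below $\frac{2n}{n+1}$, and below $\frac{2n}{n+2}$ for hermitian systems, and neither number can be lowered when $n\ge2$. Our examples also show that Shen's range for the Dirichlet problem on Lipschitz domains is sharp for second order symmetric systems with constant coefficients. For real equations and $n\ge 2$, we extrapolate the Neumann problem without $t$-independence and without assuming that any other problem is solvable.
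\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Dahlberg and Kenig \cite{DaK} on Lipschitz domains and of Kenig and Pipher \cite{KP} on real equations, the Regularity problem $(R^p_A)$ and the Neumann problem $(N^p_A)$ for $\divv A\nabla u=0$ have usually been solved in two steps. One first obtains the estimate $\|\tN(\nabla u)\|_p\lesssim\|\text{datum}\|_{p}$ for one exponent, and then lowers the exponent. This article is about the second step.

For systems on $\reu$ whose coefficients do not depend on the transverse variable $t$, the reference result is due to Auscher and Mourgoglou \cite{AM}. Let $A^\sharp$ be the reflection of $A$ across the boundary. They assume the De Giorgi condition, with exponent $\mu$, for the four matrices $A$, $A^*$, $A^\sharp$, $(A^\sharp)^*$. They show that if either problem is solvable in $L^r$, $1<r\le2$, then it is solvable for $\frac n{n+\mu}<p<r$, with Hardy space data when $p\le1$.

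The \textit{a priori} estimates and duality principles of \cite{AM} were later freed from De Giorgi conditions, in an interval of exponents depending on $A$ \cite{AS,AM2}. Extrapolation without these conditions is known in special situations. For block diagonal matrices see \cite{AE}. The range $\max(1,\frac{2n}{n+2}-\eps)<p\le2$ is known for symmetric constant systems on Lipschitz domains \cite{S2,KS} and for the Neumann problem for self-adjoint equations \cite{B2}. Barton \cite{B1} treats Besov data, assuming estimates on a family of Lipschitz domains. For the Dirichlet problem, Shen characterized solvability by a reverse H\"older inequality when the coefficients are constant \cite{S1}, and extrapolated up to $\frac{2n}{n-1}+\eps$ in general \cite{S3}.

Our main result, Theorem \ref{thm:main}, replaces the hypotheses of \cite{AM} by a necessary and sufficient condition. Let $A$ be any $t$-independent elliptic matrix and let one of the two problems be solvable in $L^r$, $1<r<\infty$. Consider local solutions $w$ of the adjoint system with the corresponding homogeneous boundary condition. Then, for $\frac n{n+1}<p<r$, the problem is solvable at the exponent $p$ \emph{if and only if} the scaled energy of such $w$ on half-balls of radius $\rho$ decays like $\rho^\mu$,
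\begin{itemize}
\item in $L^{p'}$ mean over the centres, for some $\mu>0$, when $p>1$;
\item uniformly in the centres, for some $\mu>n(\frac1p-1)$, when $p\le1$.
\end{itemize}
Thus the three conditions on $A$, $A^*$, $A^\sharp$ can be dropped. Of the fourth, only the part concerning boundary points and one boundary condition is needed, and that part is necessary for solvability in $H^1$. With no assumption, one reaches $p>\frac{2n}{n+1}-\eps$, and $p>\frac{2n}{n+2}-\eps$ if $A=A^*$.

Theorem \ref{thm:sharp} shows that these two numbers are optimal, and that interior De Giorgi conditions alone do not give the conclusion of \cite{AM}. One of the examples is a real symmetric system with constant coefficients on a Lipschitz cone. For such systems in dimension $d=1+n\ge4$, the $L^q$ Dirichlet problem is solvable for $2\le q<\frac{2(d-1)}{d-3}+\eps$ \cite{S1}. We find that this range is sharp and that the weak maximum principle fails (Corollary \ref{cor:lip}). Such failures are known for higher order operators \cite{MR,PV}, and unbounded solutions are known for complex non-hermitian equations \cite{MNP}. To our knowledge the symmetric second order case was open.

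For real equations, $t$-independence can be removed as well. For the Regularity problem this goes back to \cite{KP}. For the Neumann problem, \cite{KP} assumes in addition that $(R^r_A)$ is solvable. Feneuil and Li \cite{FL} weakened this to solvability of the adjoint Dirichlet problem in $L^{r'}$, a hypothesis also made in the parabolic result of \cite{DLP}. Theorem \ref{thm:real} shows that on the half-space no such hypothesis is needed to lower the exponent. Solvability at one exponent must still be assumed, even for real $t$-independent equations \cite{Mo}.

We use neither layer potentials nor the solution of the Kato problem. In their place we take a high order difference in $t$ of a Newton potential. This leaves the equation in $\reu$ unchanged and gives decay of any prescribed order (Section \ref{sec:par}). Interior sources can then be exchanged for boundary data. The rest combines duality with a Poisson problem, as in \cite{MPT,FL}, with Shen's real variable method. The constant coefficient example comes from the polyharmonic examples on the complement of a thin cone, by penalizing the curl. For real equations we adapt the obstacle decomposition that Ouyang, Spector and Stockdale \cite{OSS} used for Riesz transforms; see also \cite{CJLL}.

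Three questions are left open. We do not know whether Theorem \ref{thm:main} holds for $t$-dependent systems. We prove the optimality of $\frac{2n}{n+1}$ for the Neumann problem only. Our examples do not cover the Lam\'e system with physical constants.

\section{Energy solutions and boundary De Giorgi conditions}

We write $\bx=(t,x)$, $\pair FG=\int_{\reu}F\cdot\overline G$, and $u_0$ for the trace of $u$. If $\Delta=\Delta(x,\rho)$ is a ball of $\R^n$, then $\wh\Delta$ is the upper half-ball with the same centre and radius. We denote by $M$ the maximal operator on $\R^n$, set $M_sh=(M|h|^s)^{1/s}$, and write $\triangle$ for the Laplacian.

The matrix $A\in L^\infty(\reu;\mathcal L(\C^{m(1+n)}))$ always satisfies $\re\pair{A\nabla u}{\nabla u}\gtrsim\|\nabla u\|_2^2$ on $\mE=\dot H^1(\reu;\C^m)$. As in \cite{AM}, a \emph{$t$-independent} matrix $A(x)$ is assumed strictly accretive on the $L^2(\R^n)$ fields with curl free tangential part. This gives the G\aa rding inequality on $\ree$ too. The conormal derivative of a solution $u\in\mE$ is defined by $\pair{A\nabla u}{\nabla\phi}=-\pair{\pd_{\nu_A}u_0}{\phi_0}$, $\phi\in\mE$.

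We fix one of the two problems, call it $(P^p_A)$, and use the following dictionary.
\[
\begin{array}{c|c|c|c|c}
(P^p_A)&\text{datum}&X&X^p&\mV\\ \hline
(R^p_A)&\nabla_xu_0&\dot H^{-1/2}_\nabla&H^p_\nabla&\{u\in\mE:u_0=0\}\\
(N^p_A)&\pd_{\nu_A}u_0&\dot H^{-1/2}&H^p&\mE
\end{array}
\]
Throughout, $\frac n{n+1}<p<\infty$. The space $H^p$ is the real Hardy space, equal to $L^p$ for $p>1$, and the subscript $\nabla$ means curl free. For $f\in X$, let $\mS f$ be the gradient of the energy solution with datum $f$. Following \cite{AM}, $(P^p_A)$ is \emph{solvable} if
\begin{equation}\label{eq:solv}
\|\tN(\mS f)\|_p\lesssim\|f\|_{X^p},\qquad f\in X^p\cap X,
\end{equation}
where $\tN$ is the non-tangential maximal function of $L^2$ Whitney averages.

A \emph{local datum} on $\Delta$ is an $L^2$ function supported in $\Delta$ with mean zero (Neumann), or a field $\nabla b$ with $b\in W^{1,2}$ supported in $\Delta$ (Regularity). It is an \emph{atom} if its $L^2$ norm is at most $|\Delta|^{1/2-1/p}$. It suffices to prove \eqref{eq:solv} for local data when $p>1$, and a uniform bound on atoms when $p\le1$. Indeed, the expansion of $f$, or of its potential, in compactly supported $C^2$ wavelets converges in both $X^p$ and $X$, and finite wavelet sums have finite atomic decompositions with the right norm \cite{FJ,Me}. Fatou's lemma does the rest.

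For $F\in L^2(\reu)$, set $\mP F=\nabla u$, where $u\in\mV$ satisfies $\pair{A\nabla u}{\nabla\phi}=\pair F{\nabla\phi}$ for all $\phi\in\mV$. The adjoint $\mP^*$ is the same operator for $A^*$.

For a dyadic cube $Q\subset\R^n$ with side $\ell(Q)$ and centre $x_Q$, the \emph{box} of $Q$ is $W_Q=(\ell(Q)/2,\ell(Q)]\times Q$. Put
\[
F_Q=\Big(\fint_{W_Q}|F|^2\Big)^{1/2},\qquad NF=\sup_QF_Q1_Q,\qquad \mA F=\sum_Q\ell(Q)F_Q1_Q .
\]
By change of aperture, $\|NF\|_p\approx\|\tN F\|_p$. A \emph{test field} is an $L^2$ field supported in finitely many boxes. For $1<p<\infty$ we have (compare \cite{HR})
\begin{equation}\label{eq:dual}
|\pair FG|\le\int_{\R^n} NF\,\mA G,\qquad \|NF\|_p\lesssim\sup\{|\pair FG|:\|\mA G\|_{p'}\le1\},
\end{equation}
the supremum being over test fields that vanish where $F$ does. For the second inequality, restrict to finitely many cubes and write $NF=\sum F_Q1_{E_Q}$ with disjoint $E_Q\subset Q$. Given $\psi\ge0$, let $G=(|W_Q|F_Q)^{-1}(\int_{E_Q}\psi)F$ on $W_Q$. Then $\pair FG=\int\psi NF$, and $\int\phi\,\mA G\le2\int\psi M\phi$ for all $\phi\ge0$.

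With $\kappa=5n$, a box meeting $\wh\Delta$ lies in $\wh{\kappa\Delta}$. Also $d\bx/|\bx|$ is a Carleson measure. Hence
\begin{equation}\label{eq:carl}
\fint_{\wh\Delta}|F|\lesssim\fint_{\kappa\Delta}NF,\qquad \int_{\reu}|F|^p\frac{d\bx}{|\bx|}\lesssim\|NF\|_p^p\quad(p\le2).
\end{equation}

A \emph{null solution} in $\wh\Delta$ is a solution $w\in W^{1,2}(\wh\Delta)$ whose trace (Regularity) or conormal derivative (Neumann) vanishes on $\Delta$. \emph{Unless stated otherwise, null solutions are for $A^*$.} Reflection and the Caccioppoli inequality give, for some $\delta>0$, the standard weak reverse H\"older inequality
\begin{equation}\label{eq:RH}
\Big(\fint_{\wh\Delta}|\nabla w|^{2+\delta}\Big)^{\frac1{2+\delta}}\lesssim\Big(\fint_{\wh{2\Delta}}|\nabla w|^{1/3}\Big)^3
\end{equation}
for null solutions in $\wh{2\Delta}$. The same holds for $A$, and on interior balls. For $\Delta=\Delta(x,\rho)$ set
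\[
e_w(\Delta)=e_w(x,\rho)=\rho\Big(\fint_{\wh\Delta}|\nabla w|^2\Big)^{1/2}.
\]
By H\"older's inequality and \eqref{eq:RH}, for any $F$ and any null solution $w$ in $\wh{2\Delta}$,
\begin{equation}\label{eq:low}
\rho\Big(\fint_{\wh\Delta}|F|^{1/3}\Big)^3\lesssim\fint_{\wh\Delta}t|F|,\qquad e_w(\Delta)\lesssim\fint_{\wh{2\Delta}}t|\nabla w|.
\end{equation}

\begin{defn}
Let $1<q\le\infty$ and $\mu\in\R$. Condition $DG(q,\mu)$ holds if
\[
\Big(\fint_{\Delta}e_w(x,\rho)^q\,dx\Big)^{1/q}\lesssim\Big(\frac\rho R\Big)^\mu e_w(2\Delta),\qquad 0<\rho\le R,
\]
for all balls $\Delta$, of radius $R$, and all null solutions $w$ in $\wh{2\Delta}$. Condition $(B^p)$ means
\[
DG(p',\mu)\text{ for some }\mu>0\quad(p>1),\qquad DG(\infty,\mu)\text{ for some }\mu>\tfrac np-n\quad(p\le1).
\]
\end{defn}

By covering, $2\Delta$ may be replaced by any fixed larger dilate. Note that $DG(\infty,\mu)$ is the De Giorgi condition for $(A^\sharp)^*$, restricted to balls centred on the boundary and to odd (Regularity) or even (Neumann) solutions.

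\begin{lem}\label{lem:DG}
\begin{enumerate}
\item $DG(2,\mu)$ always holds for some $\mu>\frac12$.
\item $DG(q,\mu)$ implies $DG(\tilde q,\mu-\frac nq+\frac n{\tilde q})$ for $q<\tilde q\le\infty$.
\item $DG(q,\mu)$ with $\mu>0$ implies $(B^p)$ whenever $\frac np<n+\mu-\frac nq$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $R=1$ and $\rho\le\frac12$. By Fubini's theorem, $\int_\Delta e_w(x,\rho)^2dx$ is at most $C\rho$ times the integral of $|\nabla w|^2$ over $\{t<\rho\}\cap\wh{\frac32\Delta}$. So (1) follows from \eqref{eq:RH} and H\"older's inequality. Next, $e_w(x,\rho)\lesssim e_w(y,2\rho)$ for $|x-y|<\rho$. Averaging in $y$ gives (2) for $\tilde q=\infty$, and H\"older's inequality gives the other cases. Item (3) follows from (2), or from H\"older's inequality if $p>1$ and $p'\le q$.
\end{proof}

\section{Local estimates}

This section does not use $t$-independence. We set $K=16\kappa$.

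\begin{lem}\label{lem:data}
Assume $DG(q,\mu)$ with $2\le q<\infty$ and $\mu>0$. Let $f$ be a local datum on $\Delta$, let $G\in L^2$ vanish on $\wh{K\Delta}$, and let $w\in\mV$ satisfy $\nabla w=\mP^*G$. Then
\[
|\pair{\mS f}G|\lesssim\|f\|_{q'}|\Delta|^{1/q}e_w(K\Delta).
\]
\end{lem}

\begin{proof}
Let $\Delta$ have radius $1$ and put $E(x)=\sum_{j\ge0}e_w(x,2^{3-j}\kappa)$. As $w$ is a null solution in $\wh{K\Delta}$, we have $\|E\|_{L^q(8\kappa\Delta)}\lesssim e_w(K\Delta)$. Write $\mS f=\nabla u$.

In the Neumann case, $\pair{\nabla u}G=\pair{A\nabla u}{\nabla w}=-\int f\cdot\overline{(w_0-c)}$ with $c=\fint_{\wh\Delta}w$. Poincar\'e's inequality and telescoping give $|w_0-c|\lesssim E$ a.e.\ on $\Delta$.

In the Regularity case, $f=\nabla b$ and we take $u_0=b$. Let $\Phi(t,x)=\chi(t)(\varphi_t*b)(x)$, with a mollifier $\varphi$ and a cutoff $\chi$, $\chi(0)=1$, such that $\Phi$ is supported in $\wh{3\Delta}$. Both $u-\Phi$ and $w$ belong to $\mV$, so
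\[
\pair{\nabla u}G=\pair{\nabla(u-\Phi)}G=\pair{A\nabla(u-\Phi)}{\nabla w}=-\pair{A\nabla\Phi}{\nabla w}.
\]
Now $N(\nabla\Phi)\lesssim M(|\nabla b|+|b|)$, $\|b\|_{q'}\lesssim\|f\|_{q'}$ and $\mA(1_{\wh{3\Delta}}\nabla w)\lesssim E1_{3\kappa\Delta}$. Apply \eqref{eq:dual}.
\end{proof}

The lemma always applies with $q=2$. So if $DG(\infty,\mu)$ holds, $f$ is an atom on a unit ball $\Delta$, $R\ge2K$, and $G$ vanishes on $\wh{R\Delta}$, then
\begin{equation}\label{eq:atom}
|\pair{\mS f}G|\lesssim R^{-\mu}e_w(R\Delta).
\end{equation}

The next lemma is a version for interior sources of the local Green formulas in \cite[Section 2]{AM}.

\begin{lem}\label{lem:pair}
If $F\in L^2$ is supported in $\wh\Delta$ and $w$ is a null solution in $\wh{4\Delta}$, then
\[
|\pair F{\nabla w}|\lesssim|\Delta|\,e_w(4\Delta)\Big(\fint_{\wh{4\Delta}\setminus\wh\Delta}|\mP F|^{1/3}\Big)^3 .
\]
\end{lem}

\begin{proof}
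Write $\mP F=\nabla u$, $u\in\mV$, and $\Sigma=\wh{3\Delta}\setminus\wh{2\Delta}$. In the Neumann case, normalize $u$ and $w$ to have mean zero on $\Sigma$. Let $\chi$ be a cutoff equal to $1$ on $\wh{2\Delta}$ and to $0$ outside $\wh{3\Delta}$. Then $\pair F{\nabla w}=\pair{A\nabla u}{\nabla(\chi w)}$ and $\pair{A\nabla(\chi u)}{\nabla w}=0$. In the difference only the terms containing $\nabla\chi$ remain. By Poincar\'e's inequality they are at most $C\|\nabla u\|_{L^2(\Sigma)}\|\nabla w\|_{L^2(\Sigma)}$. Finally, apply \eqref{eq:RH} to $u$ on small balls and half-balls covering $\Sigma$.
\end{proof}

\begin{lem}\label{lem:gehring}
Let $1<q<\infty$ and $\theta\in\{0,1\}$. Assume that
\[
\|N(1_{\wh\Delta}t^\theta\nabla w)\|_q\lesssim|\Delta|^{1/q}\rho^{\theta-1}e_w(4\Delta)
\]
for all balls $\Delta$, of radius $\rho$, and all null solutions in $\wh{4\Delta}$. Then $DG(\tilde q,1-\theta)$ holds for some $\tilde q>q$.
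\end{lem}

\begin{proof}
Let $\Delta_0$ be a unit ball, $L$ a large constant, and $w$ a null solution in $\wh{4L\Delta_0}$ with $e_w(4L\Delta_0)=1$. Then $g=N(1_{\wh{L\Delta_0}}t^\theta\nabla w)$ satisfies $\|g\|_q\lesssim1$. By \eqref{eq:low} and \eqref{eq:carl},
\begin{equation}\label{eq:g}
\rho^{\theta-1}e_w(\Delta)\lesssim\fint_{2\kappa\Delta}g\qquad\text{if }2\Delta\subset L\Delta_0 .
\end{equation}
Suppose $8\kappa\Delta\subset L\Delta_0$. On $\Delta$, the cubes with $\ell(Q)>\rho$ contribute at most $C\fint_{2\Delta}g$ to $g$, and the others at most $N(1_{\wh{\kappa\Delta}}t^\theta\nabla w)$. The assumption and \eqref{eq:g} therefore give $(\fint_\Delta g^q)^{1/q}\lesssim\fint_{8\kappa^2\Delta}g$. By Gehring's lemma \cite[Chapter V]{G}, $\|g\|_{L^{\tilde q}(3\kappa\Delta_0)}\lesssim1$ for some $\tilde q>q$. By \eqref{eq:g} again, $e_w(x,\rho)\lesssim\rho^{1-\theta}M(g1_{3\kappa\Delta_0})(x)$ for $x\in\Delta_0$ and $\rho\le1$.
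\end{proof}

\section{A parametrix and interior non-tangential estimates}\label{sec:par}

In this section and the next, $A$ is $t$-independent. This is used only through the following lemma.

\begin{lem}\label{lem:par}
Let $F$ be supported in $W_Q$, with $F_Q\le1$. There are $z\in W^{1,2}(\reu)$ and a function $g$ on $\R^n$ with $\int g=0$ such that
\begin{gather}
\pair{A\nabla z-F}{\nabla\phi}=-\int_{\R^n}g\cdot\overline{\phi_0}\qquad(\phi\in\mE),\label{eq:par1}\\
\int_{\R^n}\Big(1+\frac{|x-x_Q|}{\ell(Q)}\Big)^{n+3}\Big(N(\nabla z)+|g|+|\nabla_xz_0|+\frac{|z_0|}{\ell(Q)}\Big)^2dx\lesssim|Q|.\label{eq:par2}
\end{gather}
\end{lem}

\begin{proof}
Take $\ell(Q)=1$ and the origin at $x_Q$. Let $Z\in\dot H^1(\ree)$ solve $\divv A\nabla Z=\divv F$ on $\ree$. With $J=n+3$, set
\[
z(t,x)=\sum_{j=0}^J(-1)^j\binom Jj Z(t+2j,x).
\]
Then $\|z\|_{W^{1,2}(\ree)}\lesssim\|\nabla Z\|_2\lesssim1$. The terms with $j\ge1$ have their sources in $\{t\le-1\}$, so $\divv A\nabla z=\divv F$ for $t>-1$.

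Away from $W_Q$, all $t$-derivatives of $Z$ are solutions. Far from the origin, $z$ is a multiple of an average of bounded translates of $\pd_t^JZ$. Repeated use of the Caccioppoli inequality thus gives
\begin{equation}\label{eq:decay}
\|\nabla z\|_{L^2(|\bx|>R)}+R^{-1}\|z\|_{L^2(|\bx|>R)}\lesssim R^{-J},\qquad R\ge1 .
\end{equation}
In the strip $|t|<\frac12$, both $z$ and $\pd_tz$ are solutions. Let $\psi(x)=\sup_{|t|\le3/8}(|z|+|\nabla z|)(t,x)$. As in the slice estimates of \cite{AAAHK}, the Sobolev inequality in $t$ and the Caccioppoli inequality for $\pd_tz$ give, with \eqref{eq:decay},
\[
\int(1+|x|)^{n+3}\psi^2\,dx\lesssim1 .
\]
Let $g$ be the $t$-component of $A\nabla z$ at $t=0$. The last three terms in \eqref{eq:par2} are at most $C\psi$. If $\ell(Q')\le\frac14$, the interior form of \eqref{eq:RH} gives $(\nabla z)_{Q'}\lesssim\fint_{2Q'}\psi$. The maximal operator over such cubes is bounded on $L^2((1+|x|)^{n+3}dx)$. If $\ell(Q')\ge\frac12$ and $x\in Q'$, then $(\nabla z)_{Q'}\lesssim(1+|x|)^{-J}$ by \eqref{eq:decay}. This proves \eqref{eq:par2}.

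Integration by parts gives \eqref{eq:par1} for $\phi\in C_0^\infty(\ree)$. Dilating a cutoff and using \eqref{eq:decay}, we get $\int g=0$. By \eqref{eq:par2} and Poincar\'e's inequality, both sides of \eqref{eq:par1} are then continuous on $\mE$, and we conclude by density.
\end{proof}

Put $f_z=\nabla_xz_0$ (Regularity) or $f_z=g$ (Neumann). Then $f_z\in X$ and
\begin{equation}\label{eq:exchange}
\mP F=\nabla z-\mS f_z .
\end{equation}
Moreover $f_z$ has mean zero, so \eqref{eq:par2} makes it a multiple of a molecule. Hence
\begin{equation}\label{eq:mol}
\|f_z\|_{X^p}+\|N(\nabla z)\|_p\lesssim|Q|^{1/p},\qquad \tfrac n{n+1}<p\le2 .
\end{equation}

A first consequence, not needed later, extends the \textit{a priori} inequality of \cite[Section 9]{AM} for energy solutions to all exponents above $2$, for every $t$-independent system.

\begin{prop}
If $u\in\mE$ solves $\divv A\nabla u=0$ and $\pd_{\nu_A}u_0,\nabla_xu_0\in L^2_{\rm loc}$, then
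$N(\nabla u)\lesssim M_2(\pd_{\nu_A}u_0)+M_2(\nabla_xu_0)$ pointwise. In particular,
\[
\|\tN(\nabla u)\|_q\lesssim\|\pd_{\nu_A}u_0\|_q+\|\nabla_xu_0\|_q,\qquad 2<q\le\infty .
\]
\end{prop}

\begin{proof}
Let both maximal functions be finite at $x\in Q$. Lemma \ref{lem:par} for $A^*$ gives, after cutting off $z$ and passing to the limit,
\[
\pair{\nabla u}F=-\int\pd_{\nu_A}u_0\cdot\overline{z_0}+\int\Big(u_0-\fint_Qu_0\Big)\cdot\overline g .
\]
By \eqref{eq:par2} and Poincar\'e's inequality on the cubes $2^jQ$, this is at most $C|W_Q|$ times the sum of the maximal functions at $x$. Take the supremum over $F$ and $Q$.
\end{proof}

For a union $\Omega$ of boxes and $1<p<\infty$, let $C_p(\Omega)\le\infty$ be the best constant in $\|N(1_\Omega\mS f)\|_p\le C\|f\|_p$, $f\in X^p\cap X$. Suppose that $C_r(\Omega)<\infty$ and that $G$ is a test field supported in $\Omega$. By \eqref{eq:dual} there is a unique $h_G\in X^{r'}$, linear in $G$, with
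\begin{equation}\label{eq:h}
\pair{\mS f}G=\int_{\R^n}f\cdot\overline{h_G}\quad(f\in X^r\cap X),\qquad\|h_G\|_{r'}\lesssim C_r(\Omega)\|\mA G\|_{r'} .
\end{equation}

\begin{lem}\label{lem:key}
If moreover $1<r\le2$, then, with constants independent of $\Omega$,
\begin{gather}
N(t\mP^*G)\lesssim M_2(\mA G)+M_2h_G,\label{eq:key1}\\
\fint_{\wh\Delta}t|\mP^*G|\lesssim\sup_{\Delta'\supset\Delta}\Big(\fint_{\Delta'}(\mA G+|h_G|)^2\Big)^{1/2}\lesssim(1+C_r(\Omega))|\Delta|^{-1/r'}\|\mA G\|_{r'} .\label{eq:key2}
\end{gather}
\end{lem}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:par}. By \eqref{eq:exchange}, \eqref{eq:mol} and \eqref{eq:h},
\[
\pair F{\mP^*G}=\pair{\nabla z}G-\int f_z\cdot\overline{h_G}.
\]
By \eqref{eq:dual} and \eqref{eq:par2}, this is at most $C|Q|(M_2(\mA G)+M_2h_G)(x)$ for all $x\in Q$. The supremum over $F$ gives \eqref{eq:key1}. Then \eqref{eq:key2} follows from \eqref{eq:carl}, Kolmogorov's inequality, and $r'\ge2$.
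\end{proof}

\section{Extrapolation for Regularity and Neumann problems}

\begin{thm}\label{thm:main}
Let $A$ be $t$-independent, $n,m\ge1$ and $\frac n{n+1}<p<\infty$.
\begin{enumerate}
\item[(a)] If $(P^p_A)$ is solvable, then $(B^p)$ holds.
\item[(b)] If $(B^p)$ holds and $(P^r_A)$ is solvable for some $r\in(\max(1,p),\infty)$, then $(P^p_A)$ is solvable.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:range}
Let $(P^r_A)$ be solvable, $1<r<\infty$. The exponents $p\le r$ for which $(P^p_A)$ is solvable form an interval $(p_A,r]$, and
\begin{enumerate}
\item $p_A<\frac{2n}{n+1}$;
\item $p_A<\frac{2n}{n+2}$ if $(P^2_{A^*})$ is solvable, in particular if $A=A^*$;
\item $p_A<1$ if and only if $DG(\infty,\mu)$ holds for some $\mu\in(0,1]$. In that case $p_A=\frac n{n+\mu^*}$, where $\mu^*$ is the supremum of these $\mu$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:DG}, the $p$ satisfying $(B^p)$ form an open half-line containing $\frac{2n}{n+1}$. With the theorem, this gives everything but (2). For (2), apply \eqref{eq:key2} to $A^*$, with $r=2$ and $\Omega=\reu$. With Lemma \ref{lem:pair} and \eqref{eq:low}, it gives
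\[
|\pair F{\nabla w}|\lesssim|\Delta|^{1/2}\rho^{-1}e_w(4\Delta)\|\mA F\|_2
\]
for test fields $F$ supported in $\wh\Delta$. By \eqref{eq:dual} and Lemma \ref{lem:gehring}, $DG(\tilde q,1)$ holds for some $\tilde q>2$. Now use Lemma \ref{lem:DG}(3). For hermitian $A$, both problems are solvable in $L^2$; see \cite{AAMc} and \cite[Section 10]{AM}.
\end{proof}

\subsection{Necessity}
We prove (a). For $p\ge2$, condition $(B^p)$ always holds.

Let $1<p<2$. Since $p'>2$, \eqref{eq:key1} and \eqref{eq:h} give $\|N(t\mP^*G)\|_{p'}\lesssim\|\mA G\|_{p'}$ for all test fields $G$. By \eqref{eq:dual}, $\|N(\mP(tF))\|_p\lesssim\|\mA F\|_p$ for all test fields $F$. If $F$ is supported in $\wh\Delta$ and $w$ is a null solution in $\wh{4\Delta}$, Lemma \ref{lem:pair} and \eqref{eq:carl} yield
\[
|\pair F{t\nabla w}|\lesssim|\Delta|^{1/p'}e_w(4\Delta)\|\mA F\|_p .
\]
By \eqref{eq:dual} and Lemma \ref{lem:gehring}, $DG(\tilde q,0)$ holds for some $\tilde q>p'$. H\"older's inequality between this and $DG(2,\frac12)$ gives $(B^p)$.

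Let $p\le1$ and $\alpha=\frac np-n$. Summing \eqref{eq:exchange} over boxes and using \eqref{eq:mol} and \eqref{eq:solv}, we obtain
\[
\|N(\mP F)\|_p^p\lesssim\sum_Q|Q|F_Q^p,\qquad F\in L^2 .
\]
Let $\Delta=\Delta(0,1)$, $J\ge1$, and let $w$ be a null solution in $\wh{2^{J+2}\Delta}$. Take $F=t1_{\wh{2\Delta}}\nabla w/|\nabla w|$, with $0/0=0$. Then $F_Q\le\ell(Q)$, so $\|N(\mP F)\|_p\lesssim1$. By \eqref{eq:carl}, the numbers
\[
c_j=2^{jn/p}\Big(\fint_{\wh{2^{j+2}\Delta}\setminus\wh{2^j\Delta}}|\mP F|^p\Big)^{1/p}
\]
satisfy $\sum c_j^p\lesssim1$. By \eqref{eq:low} and Lemma \ref{lem:pair} for $2^j\Delta$,
\[
e_w(\Delta)\lesssim\pair F{\nabla w}\lesssim c_j2^{-j\alpha}e_w(2^{j+2}\Delta),\qquad1\le j\le J.
\]
This applies at every centre $x$ and every scale. Put $\eta(\rho)=\rho^{-\alpha}e_w(x,\rho)$. Since $c_j\lesssim1$, we have $\eta(\rho)\lesssim\eta(R)$ for $\rho\le R$. Now choose $j\le J$ with $c_j\lesssim J^{-1/p}$, as in Datko's theorem on semigroups. We get
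\[
\eta(\rho)\lesssim J^{-1/p}\eta(2^{j+2}\rho)\lesssim J^{-1/p}\eta(2^{J+2}\rho).
\]
For a fixed large $J$, this reads $\eta(\rho)\le\frac12\eta(2^{J+2}\rho)$. Iteration gives $DG(\infty,\alpha+\frac1{J+2})$. \qed

\subsection{Sufficiency}
We use Shen's lemma in the following form, a case of \cite[Theorem 3.1]{AMa}. Let $1\le s<\sigma<q<\infty$, $h\in L^s(\R^n)$ and $H\ge0$. Suppose that for each ball $\Delta$ we can write $h=h_1+h_2$ so that, for all $x\in\Delta$,
\begin{equation}\label{eq:shen}
\Big(\fint_\Delta|h_1|^s\Big)^{1/s}\le aM_sH(x),\qquad\Big(\fint_\Delta|h_2|^q\Big)^{1/q}\le a(M_sh+M_sH)(x).
\end{equation}
Then $\|h\|_\sigma\le C\|H\|_\sigma$, with $C$ depending only on $n,s,\sigma,q,a$.

\smallskip\noindent\emph{Step 1: $1<p<r\le2$.} We show that $(B^p)$ implies
\begin{equation}\label{eq:step1}
C_p(\Omega)\lesssim1+C_r(\Omega)
\end{equation}
uniformly in $\Omega$. Assume $C_r(\Omega)<\infty$. By Lemma \ref{lem:DG}(2), $DG(q,\mu)$ holds for some $q\in(p',\infty)$ and $\mu>0$. Let $G$ be a test field supported in $\Omega$, and put $s=r'$, $h=h_G$, $H=(1+C_r(\Omega))\mA G$. Given $\Delta$, let $G_1=G1_{\wh{4K\Delta}}$, $G_2=G-G_1$ and $h_i=h_{G_i}$. Since $\mA G_1\le1_{4\kappa K\Delta}\mA G$, \eqref{eq:h} gives
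\begin{equation}\label{eq:h1}
|\Delta|^{-1/s}\|h_1\|_{s}\lesssim M_sH(x),\qquad x\in\Delta .
\end{equation}
Let $\nabla w=\mP^*G_2$ and $\Lambda=|\Delta|^{1/q}e_w(2K\Delta)$. By Lemma \ref{lem:data}, $|\int f\cdot\overline{h_2}|\lesssim\Lambda\|f\|_{q'}$ for all local data $f$ on $2\Delta$. It follows that
\[
\Big(\fint_\Delta|h_2|^q\Big)^{1/q}\lesssim\fint_{2\Delta}|h_2|+e_w(2K\Delta).
\]
Indeed, in the Neumann case $h_2$ is within $C\Lambda$ of a constant in $L^q(2\Delta)$. In the Regularity case, $h_2=\nabla\psi$, and the Hahn--Banach theorem gives $\triangle\psi=\divv k$ in $2\Delta$ with $\|k\|_q\lesssim\Lambda$. The interior $W^{1,q}$ estimate for the Laplacian then applies.

By \eqref{eq:low}, the first inequality in \eqref{eq:key2}, and $\mA G_2\le\mA G$, the right hand side is at most a multiple of
\[
\sup_{\Delta'\supset\Delta}\Big(\fint_{\Delta'}(\mA G+|h|+|h_1|)^s\Big)^{1/s}.
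\]
With \eqref{eq:h1}, this gives \eqref{eq:shen} with $a$ independent of $\Omega$. Hence $\|h\|_{p'}\lesssim\|H\|_{p'}$. By \eqref{eq:h} and \eqref{eq:dual}, we obtain the bound \eqref{eq:step1} on local data, which suffices.

\smallskip\noindent\emph{Step 2: $r>2$.} Let $\Omega$ be a finite union of boxes. A smooth frequency cutoff splits any $f\in X^2\cap X$ into $f_1+f_2$, with $f_1,f_2\in X$ and $\|f_1\|_r+\|f_2\|_X\lesssim\|f\|_2$. On fields supported in $\Omega$, all the norms $\|N(\cdot)\|_q$ are equivalent to the $L^2$ norm. Therefore $C_2(\Omega)<\infty$.

Fix $p_0\in(\frac{2n}{n+1},2)$. Then $(B^{p_0})$ holds, so $C_{p_0}(\Omega)\lesssim1+C_2(\Omega)$ by \eqref{eq:step1}. The extensions of $1_\Omega\mS$ to $X^{p_0}$ and $X^r$ are consistent, because finite wavelet sums are dense in the intersection. The spaces $X^q$, $1<q<\infty$, are the ranges of a single projection on $L^q$. So the Marcinkiewicz theorem gives, for some $\theta\in(0,1)$,
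\[
C_2(\Omega)\lesssim(1+C_2(\Omega))^{1-\theta}C_r(\reu)^\theta .
\]
Thus $C_2(\Omega)$ is bounded independently of $\Omega$, and $(P^2_A)$ is solvable. The exponents between $2$ and $r$ follow by interpolation. This reduces (b) to the case $r\le2$.

\smallskip\noindent\emph{Step 3: $p\le1<r\le2$.} Assume $DG(\infty,\mu)$ with $\mu>\alpha=\frac np-n$. By scaling, consider an atom $f$ on $\Delta=\Delta(0,1)$. Let $R\ge2K$ and let $G$ be a test field vanishing on $\wh{2R\Delta}$. By \eqref{eq:atom}, \eqref{eq:low} and \eqref{eq:key2},
\[
|\pair{\mS f}G|\lesssim R^{-\mu-n/r'}\|\mA G\|_{r'} .
\]
Let $F^R$ be the restriction of $\mS f$ to $\wh{4R\Delta}\setminus\wh{2R\Delta}$. By \eqref{eq:dual}, $\|NF^R\|_r\lesssim R^{-\mu-n/r'}$. Since $NF^R$ is supported in $4\kappa R\Delta$, H\"older's inequality gives $\|NF^R\|_p\lesssim R^{\alpha-\mu}$. The $p$-th powers are summable over $R=2^jK$, $j\ge1$. The restriction of $\mS f$ to $\wh{4K\Delta}$ is controlled by $(P^r_A)$ and H\"older's inequality. Hence $\|N(\mS f)\|_p\lesssim1$. \qed

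\section{Optimality of the exponents}

\begin{thm}\label{thm:sharp}
Let $n\ge2$.
\begin{enumerate}
\item If $p<\frac{2n}{n+2}$, there is a real symmetric $t$-independent $A$ such that $(R^2_A)$ is solvable and $(R^p_A)$ is not. It is obtained by flattening a Lipschitz cone for a constant system, so $A=A^*$ satisfies the interior De Giorgi condition with exponent $1$.
\item If $p<\frac{2n}{n+1}$, there is a real $t$-independent $A$ such that $(N^2_A)$ is solvable and $(N^p_A)$ is not. If $p<\frac{2n}{n+2}$, it can be taken symmetric.
\end{enumerate}
\end{thm}

We shall use the following test. Let $w$ be a non-constant null solution near the origin with $w(\bx/2)=zw(\bx)$, $|z|=2^{-\beta}$. Then $e_w(0,2^{-j})\approx2^{-j\beta}$ for large $j$. By Theorem \ref{thm:main}(a) and Lemma \ref{lem:DG}(2),
\begin{equation}\label{eq:test}
(P^p_A)\text{ solvable}\quad\Longrightarrow\quad \tfrac np<n+\beta .
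\end{equation}

\subsection{Regularity problem}
Let $B$ be the unit ball of $\ree$, $\Gamma_k=\{t\le-k|x|\}$, $s=\lfloor n/2\rfloor$ and $l=s+1$. For a field $u$ of symmetric $s$-tensors on $\ree$, let $(\curl u)_{ijI}=\pd_iu_{jI}-\pd_ju_{iI}$. The form
\[
E_k(u,v)=\int\nabla u\cdot\overline{\nabla v}+k^2\curl u\cdot\overline{\curl v}
\]
defines a second order system whose matrix is constant, real, symmetric and positive definite.

\begin{prop}\label{prop:cone}
For each $\eps>0$ there are $k$, a cone $\Gamma=\Gamma_{k_0}$ and a non-zero $u\in W^{1,2}(B)$ which vanishes on $\Gamma$, solves the system of $E_k$ in $B\setminus\Gamma$, and satisfies $u(\bx/2)=zu(\bx)$ with $|z|>2^{n/2-1-\eps}$.
\end{prop}

Part (1) of the theorem follows from \eqref{eq:test} with $w(t,x)=u(t-k_0|x|,x)$, since $\beta<1-\frac n2+\eps$ and $(R^2_A)$ is solvable for hermitian $A$. We also obtain the following.

\begin{cor}\label{cor:lip}
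Let $d\ge4$ and $\frac{2(d-1)}{d-3}<q\le\infty$. There are a bounded Lipschitz domain in $\R^d$, a second order system with constant, real, symmetric, positive definite matrix, and a $W^{1,2}$ solution with bounded boundary values whose non-tangential maximal function is not in $L^q$.
\end{cor}

\begin{proof}
Take $n=d-1$ and the domain $\frac12B\setminus\Gamma$. Away from the vertex, $u$ is smooth up to the boundary, so its boundary values are bounded. Pick a point $\bx$ of the domain with $u(\bx)\ne0$. The values $u(2^{-j}\bx)$ show that the maximal function exceeds $c|z|^j$ on a set of measure $c2^{-jn}$. For small $\eps$ we have $|z|>2^{n/q}$.
\end{proof}

We prove the proposition by two passages to the limit. Both rest on the next lemma, which is in the spirit of collectively compact approximation \cite{An}.

\begin{lem}\label{lem:spec}
Let $D$ be a bounded operator on a separable Hilbert space, with closed invariant subspaces $\mN_k$, $k\in\mathbb N$. Assume that
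\begin{enumerate}
\item[(i)] $D$ maps bounded subsets of $\bigcup_k\mN_k$ to relatively compact sets;
\item[(ii)] $DU=zU$ for some $U\ne0$ with $\dist(U,\mN_k)\to0$.
\end{enumerate}
If $0<\rho<|z|$, then $D$ has an eigenvalue of modulus greater than $\rho$ on some $\mN_k$.
\end{lem}

\begin{proof}
Let $T_k=D\Pi_k$, where $\Pi_k$ is the orthogonal projection onto $\mN_k$. If the conclusion fails, these compact operators have spectral radius at most $\rho$. By (i), a subsequence converges strongly to a compact operator $T$, and $TU=zU$ by (ii). Choose $\rho'\in(\rho,|z|)$ such that $T$ has no eigenvalue of modulus $\rho'$.

The resolvents $(\zeta-T_k)^{-1}$, $|\zeta|=\rho'$, are uniformly bounded. Otherwise, along a subsequence, $(\zeta_k-T_k)V_k\to0$ with $\|V_k\|=1$ and $\zeta_k\to\zeta$. By (i) we may assume $V_k\to V$, and then $TV=\zeta V$, which is excluded. Cauchy's formula now gives $\|T_k^j\|\le C\rho'^j$ for all $j,k$. So $|z|^j\le C\rho'^j$ for all $j$, a contradiction.
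\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Below, $D\phi(\bx)=\phi(\bx/2)$, and $0\le\chi\in C_0^\infty(B)$ equals $1$ on $\frac12B$. For fixed $k$, compactness in (i) follows from the Caccioppoli inequality and Rellich's theorem. So we check (i) only along sequences $k\to\infty$.

\smallskip\noindent\emph{Step 1: the complement of a ray.} Let $\sigma=l-\frac n2\in\{\frac12,1\}$ and $U=(|\bx|+t)^\sigma$. We claim that $\triangle^lU=0$ off the ray $\{x=0,\,t\le0\}$. For even $n$ this holds because $|\bx|$ is a multiple of the fundamental solution of $\triangle^l$. For odd $n$, let $y=1+t/|\bx|$ and $\gamma(a)=a(a+n-1)=(a+l-1)^2-(l-1)^2$. On the sphere,
\[
\triangle_Sy^a=a(2a+n-2)y^{a-1}-\gamma(a)y^a .
\]
So the span of the $y^{1/2-j}$, $0\le j<l$, is invariant, and $-\triangle_S$ has on it the eigenvalues $\gamma(\frac12-j)$. On the other hand,
\[
\triangle^lU=|\bx|^{\frac12-2l}\prod_{j=0}^{l-1}\big(\gamma(\tfrac12-2j)+\triangle_S\big)y^{1/2}.
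\]
The numbers $|l-\frac12-2j|$ are a permutation of the numbers $l-\frac12-j$. The product therefore vanishes by the Cayley--Hamilton theorem.

In $\Gamma_1$ we have $|\nabla^jU|\lesssim|x|^{2\sigma-j}|t|^{-\sigma}$. For $k\ge2$, let $\eta_k$ be a cutoff, homogeneous of degree $0$, equal to $1$ on $\Gamma_k$ and supported in $\Gamma_{k/2}$, with $|\nabla^j\eta_k|\lesssim|x|^{-j}$. Then $\int_B|\nabla^j(\eta_kU)|^2\lesssim k^{-2\sigma}$ for $j\le l$. Hence $U\in W^{l,2}(B)$, and $(1-\eta_k)U\to U$ in this space.

\smallskip\noindent\emph{Step 2: the complement of a cone.} Let $Z_k$ be the subspace of $W^{l,2}(B)$ of functions vanishing on $\Gamma_k$. Let $\mN_k\subset Z_k$ consist of those with $\triangle^l\phi=0$ in $B\setminus\Gamma_k$.

For (ii), subtract from $(1-\eta_k)U$ its projection onto $W^{l,2}_0(B\setminus\Gamma_k)$ for the form $\int\nabla^l\phi\cdot\overline{\nabla^l\psi}$. The result lies in $\mN_k$. It tends to $U$, because the projection of $U$ is zero.

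For (i), let $\phi_k\in\mN_k$ converge weakly to $\phi$. The $Z_k$ increase, so there are $\tilde\phi_k\in Z_k$ converging strongly to $\phi$. Testing the equation with $\chi(\phi_k-\tilde\phi_k)$ and using Rellich's theorem, we get $\int\chi|\nabla^l(\phi_k-\phi)|^2\to0$.

Since $DU=2^{-\sigma}U$, Lemma \ref{lem:spec} gives $k_0$ and $0\ne\phi\in\mN_{k_0}$ with $D\phi=z_1\phi$, $|z_1|>2^{-\sigma-\eps}$. We fix $\Gamma=\Gamma_{k_0}$.

\smallskip\noindent\emph{Step 3: fields with small curl.} For $j\ge1$ and a symmetric $s$-tensor field $u\in W^{j,2}(B)$, there is $\psi\in W^{j+s,2}(B)$ with
\begin{equation}\label{eq:rigid}
\|u-\nabla^s\psi\|_{W^{j,2}(B)}\lesssim\|\curl u\|_{W^{j-1,2}(B)} .
\end{equation}
For $s=1$, $\psi$ is given by the regularized Poincar\'e operator of \cite{CMc}, which is linear. For $s>1$, apply that operator in the first index. We get a symmetric $(s-1)$-tensor field $u'\in W^{j+1,2}$ with $\|u-\nabla u'\|_{W^{j,2}}\lesssim\|\curl u\|_{W^{j-1,2}}$. Since $u$ is symmetric, $\|\curl u'\|_{W^{j,2}}$ has the same bound. Induction on $s$ gives \eqref{eq:rigid}.

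If $j=1$ and $u$ vanishes on $\Gamma$, we can make $\psi$ vanish on $\Gamma$. Indeed, after subtracting a polynomial of degree less than $s$, we have $\|\psi\|_{W^{l,2}(\Gamma\cap B)}\lesssim\|\curl u\|_2$. We then subtract a bounded $W^{l,2}$ extension of $\psi|_{\Gamma\cap B}$.

\smallskip\noindent\emph{Step 4: penalization.} Now work in $L^2(B)$. Let $\mN_k$ be the space of pairs $(\nabla u,k\curl u)$, where $u\in W^{1,2}(B)$ vanishes on $\Gamma$ and solves the system of $E_k$ in $B\setminus\Gamma$. It is closed and $D$-invariant. The pair $(\nabla^l\phi,0)$ is an eigenvector of $D$ with eigenvalue $2^lz_1$, and $|2^lz_1|>2^{n/2-\eps}$.

For (ii), let $y_k\in W^{1,2}_0(B\setminus\Gamma)$ be such that $\nabla^s\phi+y_k$ solves the system. Then
\begin{equation}\label{eq:yk}
E_k(y_k,y_k)=-\int_B\nabla^l\phi\cdot\overline{\nabla y_k},
\end{equation}
so $E_k(y_k,y_k)$ is bounded. Any weak limit $y$, extended by zero to $2B$, is curl free. By \eqref{eq:rigid} on $2B$, $y=\nabla^s\psi$. The set $2B\setminus(B\setminus\Gamma)$ has connected interior and $y$ vanishes there, so we may take $\psi=0$ there. As $B\setminus\Gamma$ is a Lipschitz domain, $\psi\in W^{l,2}_0(B\setminus\Gamma)$. Since $\triangle^l\phi=0$, we get $\int\nabla^l\phi\cdot\overline{\nabla y}=0$. By \eqref{eq:yk}, $E_k(y_k,y_k)\to0$.

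For (i), let $(\nabla u_k,k\curl u_k)\in\mN_k$ be bounded. By Step 3, $u_k=\nabla^s\psi_k+v_k/k$, where $\psi_k$ and $v_k$ vanish on $\Gamma$ and are bounded in $W^{l,2}$ and $W^{1,2}$ respectively. Pass to weak limits $\psi,v$, and test the system with $\nabla^s(\chi(\psi_k-\psi))+\chi(v_k-v)/k$. Since $\curl\nabla^s=0$,
\[
\int\nabla^l\psi_k\cdot\overline{\nabla^l(\chi(\psi_k-\psi))}+\int\curl v_k\cdot\overline{\curl(\chi(v_k-v))}=O(1/k).
\]
By Rellich's theorem, $\int\chi\big(|\nabla^l(\psi_k-\psi)|^2+|\curl(v_k-v)|^2\big)\to0$. So the pairs converge in $L^2(\frac12B)$.

Lemma \ref{lem:spec} gives a solution $u\ne0$ with $(\nabla u)(\bx/2)=z_2\nabla u(\bx)$, $|z_2|>2^{n/2-\eps}$. As $u$ vanishes on $\Gamma$, this means $u(\bx/2)=\frac12z_2u(\bx)$.
\end{proof}

\begin{rem}
In dimension $d=4$ we have $s=1$. The system is then the Lam\'e system $\mu\triangle u+(\lambda+\mu)\nabla\divv u=0$, with $\mu=1+2k^2$ and $\lambda+2\mu=1$.
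\end{rem}

\subsection{Neumann problem}
We prove part (2) by adding a mixed term to De Giorgi's system \cite{DeG}. Let $m=n$, $\rho=|x|$, $\omega=x/\rho$, $\nu=\frac{n-1}2$ and
\[
\mD_\tau w=\omega\cdot\pd_\rho w+\frac{\nu+\tau}{n-1}(\divv_xw-\omega\cdot\pd_\rho w).
\]
For $0\le k<2$, $\delta>0$ and $\tau\in\R$, define the real $t$-independent matrix $A^*$ by
\[
A^*\nabla w\cdot\nabla\psi=\pd_tw\cdot\pd_t\psi+k\,(\mD_0w)(\omega\cdot\pd_t\psi)+(\mD_\tau w)(\mD_\tau\psi)+\delta\,\nabla_xw\cdot\nabla_x\psi .
\]
Then $A$ is block lower-triangular. So $(N^2_A)$ is solvable as soon as $A$ is elliptic; see \cite{AMcM} and \cite[Section 10.2]{AM}.

Take $w=\rho^{-\nu}V(t,\rho)\omega$. The form is $O(n)$-invariant and the axis $\rho=0$ has zero capacity. So, to check that a $W^{1,2}$ function $w$ of this type is a null solution, it suffices to test with $\psi=\rho^{-\nu}Y(t,\rho)\omega$, $Y\in C_0^\infty(\{t\ge0,\rho>0\})$. We have $\mD_\tau w=\rho^{-\nu}(V_\rho+\tau V/\rho)$. After an integration by parts in $\rho$, the condition becomes
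\begin{equation}\label{eq:plane}
\iint\Big((V_t+kV_\rho)Y_t+(1+\delta)V_\rho Y_\rho+c\,\frac{VY}{\rho^2}\Big)\,d\rho\,dt=0,\qquad c=\tau^2+\tau+\delta(\nu^2+\nu).
\end{equation}

Take $k$ close to $2$, then $\delta$ small, and $\tau=O(\delta)$ such that $c=0$. Since $|\mD_0w-\mD_\tau w|\lesssim\delta|\nabla_xw|$, the quadratic form is at least
\[
(1-\tfrac k2)|\pd_tw|^2+\delta|\nabla_xw|^2-C\delta|\nabla_xw||\pd_tw|.
\]
So $A$ is pointwise elliptic. Let $\zeta$ be the root of $1+k\zeta+(1+\delta)\zeta^2$ with $\im\zeta>0$. Its argument $\vartheta<\pi$ is close to $\pi$. The function $W=\im(t+\zeta\rho)^{\pi/\vartheta}$ solves $W_{tt}+kW_{t\rho}+(1+\delta)W_{\rho\rho}=0$ in the quadrant and vanishes on both sides. Hence $V=W_t$ solves the same equation, and $V_t+kV_\rho=-(1+\delta)W_{\rho\rho}=0$ at $t=0$. This is \eqref{eq:plane}.

The function $V$ is homogeneous of degree $\eps=\frac\pi\vartheta-1>0$ and vanishes at $\rho=0$. So $|\nabla w|\lesssim\rho^{-\nu}|\bx|^{\eps-1}$, which is locally square integrable. Thus $w$ is a null solution of degree $\beta=\eps-\nu$. By \eqref{eq:test}, solvability of $(N^p_A)$ forces $\frac np<\frac{n+1}2+\eps$, and $\eps$ is as small as we like.

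For a symmetric example, take $k=0$, $\tau=-\frac12$ and $V=\rho^a$, where $a>\frac12$ solves $(1+\delta)a(a-1)=c$. This is De Giorgi's example. Here $\beta=a-\nu$ tends to $1-\frac n2$ as $\delta\to0$, and \eqref{eq:test} applies again. \qed

\section{Real equations with $t$-dependent coefficients}

We now consider the Neumann problem with $m=1$, $n\ge2$, and $A(t,x)$ real, bounded and elliptic. By De Giorgi's theorem, $DG(\infty,\mu)$ holds for some $\mu\in(0,1]$. We fix any such $\mu$.

\begin{thm}\label{thm:real}
If $(N^r_A)$ is solvable for some $1<r<\infty$, then $(N^p_A)$ is solvable for $\frac n{n+\mu}<p<r$.
\end{thm}

All functions may be taken real. We realize $\mE$ in $L^{2(n+1)/(n-1)}$, so that traces lie in $L^{2n/(n-1)}$. For $g\in L^{2n/(n+1)}$, let $U_g\in\mE$ solve $\pair{A\nabla U_g}{\nabla\phi}=\int g\phi_0$, $\phi\in\mE$. The next lemma uses the decomposition of \cite{OSS}. The additional point is that the weak Harnack inequality controls the bad part in the whole cone above each point of the contact set.

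\begin{lem}\label{lem:obstacle}
Let $(N^r_A)$ be solvable. Let $v\in\mE$ satisfy $0\le\pair{A\nabla v}{\nabla\phi}\le\mathfrak m$ for all $\phi\in\mE$ with $0\le\phi\le1$. Let $\Omega$ be the union of the boxes $W_Q$ such that $v$ is a solution in the concentric dilate $\frac32W_Q$. Then
\[
|\{N(1_\Omega\nabla v)>\lambda\}|\lesssim\mathfrak m/\lambda,\qquad\lambda>0 .
\]
\end{lem}

\begin{proof}
Let $\beta_\eps(s)=\lambda\min(1,(s-\eps)_+/\eps)$. Composition with $\beta_\eps$ is monotone and continuous from $L^{2n/(n-1)}$ to its dual. By the Browder--Minty theorem there is $w^\eps\in\mE$ with
\[
\pair{A\nabla w^\eps}{\nabla\phi}+\int b_\eps\phi_0=\pair{A\nabla v}{\nabla\phi}\quad(\phi\in\mE),\qquad b_\eps=\beta_\eps(w^\eps_0).
\]
By truncation, the right hand side is non-negative for all $\phi\ge0$. Testing with the negative part of $w^\eps$ gives $w^\eps\ge0$. Testing with $\min(w^\eps/\eps,1)$ gives $\int b_\eps\le\mathfrak m$. Along a sequence $\eps\to0$, $b_\eps$ converges weakly in $L^{2n/(n+1)}$ to some $b$ with $0\le b\le\lambda$ and $\int b\le\mathfrak m$. Then $w^\eps$ converges weakly to $w=v-U_b\ge0$, and we may assume that the traces converge a.e. On $E=\{w_0>0\}$ we have $b_\eps\to\lambda$ a.e. So $b=\lambda$ there, and $|E|\le\mathfrak m/\lambda$.

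By $(N^r_A)$, we have $|\{N(\nabla U_b)>\lambda\}|\lesssim\lambda^{-r}\|b\|_r^r\le\mathfrak m/\lambda$. It remains to show that $N(1_\Omega\nabla w)\lesssim\lambda$ at each density point $x$ of $\R^n\setminus E$. The even extension $w^\sharp$ satisfies
\[
-\divv A^\sharp\nabla w^\sharp\ge-2\lambda\delta_{\{t=0\}}=-\pd_t(\lambda\operatorname{sgn}t).
\]
The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\fint_{2B}w^\sharp\lesssim\inf_Bw^\sharp+\lambda\rho$ on each ball $B$ of radius $\rho$ centred at $(0,x)$. The infimum is $0$, since the trace vanishes on a subset of $\Delta(x,\rho)$ of positive measure. If $x\in Q$ and $W_Q\subset\Omega$, then $w$ is a solution in $\frac32W_Q$, with mean at most $C\lambda\ell(Q)$. The estimates of Moser and Caccioppoli give $(\nabla w)_Q\lesssim\lambda$.
\end{proof}

\begin{lem}\label{lem:weakloc}
Let $(N^r_A)$ be solvable. There is $L>1$ with the following property. If $\Delta$ has radius $\rho$ and $u$ is a null solution \emph{for $A$} in $\wh{2L\Delta}$, then
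\[
|\{N(1_{\wh\Delta}\nabla u)>\lambda\}|\lesssim\rho^{n-1}e_u(2L\Delta)/\lambda .
\]
\end{lem}

\begin{proof}
Take $\Delta=\Delta(0,1)$. The two-sided bounds of \cite{GW} for the fundamental solution of $A^\sharp$ give $U_{1_\Delta}\approx(1+|\bx|)^{1-n}$. Choose $c$, and then $L$, such that $\Psi=cU_{1_\Delta}$ is at least $3$ on $\wh{2\kappa\Delta}$ and at most $1$ outside $\wh{\frac L2\Delta}$. By Moser's estimate, after subtracting a constant and normalizing, it suffices to prove the bound $C/\lambda$ when $|u|\le1$ on $\wh{L\Delta}$.

Let $v=\min(u+2,\Psi)$ on $\wh{L\Delta}$ and $v=\Psi$ elsewhere. Then $v=u+2$ on $\wh{2\kappa\Delta}$, $v=\Psi$ outside $\wh{\frac L2\Delta}$, and $v\in\mE$. The even extension of $v$ is locally a minimum of supersolutions, so $\pair{A\nabla v}{\nabla\phi}\ge0$ for $\phi\ge0$. If $0\le\phi\le1$, let $\phi'=\max(\phi,\chi)$, where $0\le\chi\le1$ is a cutoff equal to $1$ on $\wh{L\Delta}$. Then
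\[
\pair{A\nabla v}{\nabla\phi}\le\pair{A\nabla v}{\nabla\phi'}=\pair{A\nabla\Psi}{\nabla\phi'}\le c|\Delta| .
\]
Lemma \ref{lem:obstacle} applies, and $\wh\Delta\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
For $g\in L^1\cap L^\infty$, apply Lemma \ref{lem:obstacle} to $U_{g_+}$ and $U_{g_-}$. We find that $g\mapsto N(\mS g)$ is of weak type $(1,1)$. Interpolation gives $(N^p_A)$ for $1<p<r$. In particular we may now assume $r\le2$.

Let $\frac n{n+\mu}<p\le1$ and let $f$ be an atom on $\Delta=\Delta(0,1)$. In \eqref{eq:atom}, the energy estimate gives $e_w(R\Delta)\lesssim R^{(1-n)/2}\|G\|_2$. Hence
\[
\|\mS f\|_{L^2(|\bx|>R)}\lesssim R^{-\mu-(n-1)/2},\qquad R\ge2K .
\]
Let $F^R$ be the restriction of $\mS f$ to $\wh{4R\Delta}\setminus\wh{2R\Delta}$. This shell is covered by a region $\{t>cR\}$ and by boundedly many half-balls of radius $R/2L$ centred on its flat part. On the first, Whitney averages are $O(R^{-n-\mu})$. On the others, Lemma \ref{lem:weakloc} applies with $e_u\lesssim R^{1-n-\mu}$. Using also the support of $NF^R$ and $(N^r_A)$, we obtain
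\[
|\{NF^R>\lambda\}|\lesssim\min(R^n,\ R^{-\mu}\lambda^{-1},\ \lambda^{-r}).
\]
Integration in $\lambda$ gives $\|NF^R\|_1\lesssim R^{-\mu}\log R$. By H\"older's inequality, $\|NF^R\|_p\lesssim R^{n/p-n-\mu}\log R$. The $p$-th powers are summable over $R=2^jK$, $j\ge1$. The restriction of $\mS f$ to $\wh{4K\Delta}$ is controlled by $(N^r_A)$. So $\|N(\mS f)\|_p\lesssim1$.
\end{proof}

\end{document}
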